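\documentclass[reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.03in]{geometry}
\usepackage{booktabs,array,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
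\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Vb}{\overline V}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Irreducible holonomy with parallel torsion]
{Linear connections and irreducible holonomy with parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,J)$ be an almost complex manifold, and let $\nabla$ be a linear connection that preserves $J$ and has nonzero parallel torsion. We give the complete list of restricted holonomy representations that are irreducible on $T^{1,0}M$. Ni recently found this list for Hermitian connections on Hermitian manifolds. Here no metric is assumed and $J$ need not be integrable. If $J$ is integrable, then either $\nabla$ is holomorphic, or its holonomy is a complexified adjoint representation or a real form of $\mathrm G_2$ acting on $\C^7$.

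Secondly, we list the irreducible holonomy representations of all linear connections with nonzero parallel torsion on real manifolds. This extends the Riemannian theorem of Cleyton and Swann. Every such connection turns out to preserve a pseudo-Riemannian metric on the universal cover. Its curvature is parallel unless the holonomy is a form of $\mathrm{SO}(3)$, $\mathrm{SU}(3)$ or $\mathrm G_2$ in the standard representation.
\end{abstract}

\maketitle

\section{Introduction}

We derive a Berger type list for linear connections with parallel torsion, with no metric among the hypotheses. Without a condition on the torsion there is no such list, by Hano and Ozeki \cite{HO}. For zero torsion the irreducible list was completed by Merkulov and Schwachh\"ofer \cite{MS}. For nonzero parallel torsion, two lists are known when the connection preserves a positive definite metric. Cleyton and Swann \cite{CS} treated holonomy that is irreducible over $\R$; see \cite{MoS} for a correction. Ni \cite[Theorem~1.1]{Ni} treated Hermitian connections on Hermitian manifolds whose holonomy is irreducible over $\C$. We remove the metric from both theorems, and the integrability of $J$ from the second.

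Let $\nabla$ be a linear connection on a connected manifold $M$. Put
\[
T(X,Y)=\nabla_XY-\nabla_YX-[X,Y],\qquad R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.
\]
When $\nabla T=0$, the two Bianchi identities are
\begin{align}
\cyc_{X,Y,Z}R(X,Y)Z&=\cyc_{X,Y,Z}T(T(X,Y),Z),\label{eq:B1}\\
\cyc_{X,Y,Z}(\nabla_XR)(Y,Z)&=-\cyc_{X,Y,Z}R(T(X,Y),Z).\label{eq:B2}
\end{align}
Fix $p\in M$ and write
\[
H=\Hol^0_p(\nabla),\qquad \fh=\operatorname{Lie}(H),\qquad \fm=T_pM .
\]
Tensors are extended complex multilinearly to $\fm_\C$. The symbols $\fsl_k,\so_k,\fsp_{2k},\fg_2,\ff_4,\fe_k$ denote complex Lie algebras, and $S^2_0$, $\Lambda^k_0$ denote trace-free parts. Tables~\ref{tab:real} and~\ref{tab:complex} in Appendix~\ref{app:lists} record the complexifications $(\fs,\fl)$ of the nonsymmetric isotropy irreducible spaces.

\begin{theorem}[Complex irreducible holonomy]\label{thm:main}
Let $(M,J)$ be a connected almost complex manifold of complex dimension $n\ge2$. Let $\nabla$ be a linear connection such that
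\[
\nabla J=0,\qquad T\not\equiv0,\qquad \nabla T=0,\qquad H\text{ is irreducible on }V=T^{1,0}_pM .
\]
Then, after replacing $J$ by $-J$ if necessary, $(\fh,V)$ is one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\fh$ is a real form of a complex simple Lie algebra, and $V=\fh_\C$.
\item $\fh$ is the compact or the split real form of $\fg_2$, and $V=\C^7$.
\item $\fh$ is a complex subalgebra of $\fgl(V)$. Either it is simple and $V$ is its adjoint module, or $(\fh,V)=(\fl,\fs/\fl)$ for a pair in Table~\ref{tab:real}.
\item $(\fh_\C,V)$ is an entry $(\fl,V)$ of Table~\ref{tab:complex}, and $\fh$ preserves a pseudo-Hermitian form on $V$.
\item $\fh$ is the real Lie algebra underlying $\so_k$ or $\fsp_{2k}$, acting respectively on
\[
\Lambda^2\C^k\otimes\overline{S^2_0\C^k}\quad(k\ge3,\ k\ne4),\qquad
S^2\C^{2k}\otimes\overline{\Lambda^2_0\C^{2k}}\quad(k\ge2).
\]
\end{enumerate}
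Each entry is realized by a complete connection on a homogeneous manifold. Cases \textup{(i)} and \textup{(ii)} are realized with $J$ integrable. In case \textup{(iii)}, $J$ is always integrable and $\nabla$ is holomorphic. In cases \textup{(iv)} and \textup{(v)}, $J$ is never integrable.

Moreover $\nabla R=0$, unless $\fh$ is $\so_3$, $\su(3)$ or $\su(2,1)$ acting on $\C^3$, or the complex algebra $\fg_2$ acting on $\C^7$.
\end{theorem}

The real forms in (iv) are written out in Section~\ref{sec:realforms}. By a \emph{real form of a complex representation} $(\fl,V)$ we mean a real representation whose complexification is $(\fl,V)$.

\begin{theorem}[Absolutely irreducible holonomy]\label{thm:real}
The absolutely irreducible restricted holonomy representations of linear connections with nonzero parallel torsion are exactly the real forms of the representations in Theorem~\ref{thm:main}\textup{(iii)}, with the following omitted:
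\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fh'\oplus\fh''$ acting on $\fh'\otimes\fh''$, where $\fh'$, $\fh''$ are real forms of $\fsl_k$, $\fsl_l$ with $k,l\ge3$, and exactly one of them is of the form $\su(r,s)$;
\item $\so(r,16-r)$ acting on $\Lambda^6\R^{16}$, with $r$ odd.
\end{enumerate}
Such a connection has $\nabla R=0$, unless $(\fh_\C,\fm_\C)$ is $(\so_3,\C^3)$ or $(\fg_2,\C^7)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\nabla$ be a linear connection with nonzero parallel torsion.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $H$ is irreducible on $T_pM$, its representation is one of those in Theorem~\ref{thm:real} or in Theorem~\ref{thm:main}\textup{(iii)--(v)}, and all of these occur. The universal cover carries a $\nabla$-parallel pseudo-Riemannian metric.
\item In Theorem~\ref{thm:main}, suppose that $\nabla$ also preserves a pseudo-Hermitian metric of any signature. Then exactly the cases \textup{(i)}, \textup{(ii)} and \textup{(iv)} occur. If in addition $J$ is integrable, exactly \textup{(i)} and \textup{(ii)} occur, $\nabla R=0$, and $\nabla$ is not the Chern connection.
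\end{enumerate}
\end{corollary}

For a positive definite metric $\fh$ is compact. The last sentence of (b) then gives the list of \cite[Theorem~1.1]{Ni} and the Chern part of \cite[Theorem~1.2]{Ni}.

Two ingredients of the proof come from earlier work. Writing $R$ as a parallel tensor plus an algebraic curvature tensor is the method of \cite{CS}. The argument on the center, and the analysis of the radical of the transvection algebra, follow \cite[\S4]{Ni}. Both papers use the metric to control the curvature. We replace it by first prolongations (Proposition~\ref{prop:two}) and by a highest weight argument that recovers a metric from the first Bianchi identity (Lemma~\ref{lem:metric}).

Once $\nabla R=0$ is known, we rely on published classifications of homogeneous spaces, stated in Appendix~\ref{app:facts}. The resulting algebraic problem with one irreducible summand was solved over algebraically closed fields by Benito, Elduque and Mart\'in-Herce \cite{BEM}, and Proposition~\ref{prop:one-summand} is not new. Real forms of the pairs of equal rank in Table~\ref{tab:complex} were studied by Wolf and Gray \cite{WG}.

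\section{The center and the holomorphic case}\label{sec:center}

Throughout, $T\neq0$ and $\nabla T=0$. We refer to the hypotheses of Theorem~\ref{thm:main} as case (C). In case (R), $H$ is absolutely irreducible on $\fm$ and we put $V=\fm_\C$.

In case (C) we have $\fm_\C=V\oplus\Vb$. The real tensor $T$ is determined by its three components with values in $V$:
\[
T^{20}:\Lambda^2V\to V,\qquad T^{11}:V\otimes\Vb\to V,\qquad T^{02}:\Lambda^2\Vb\to V .
\]
Since $\nabla J=0$, the structure $J$ is integrable if and only if $T^{02}=0$.

\begin{lemma}\label{lem:center}
In both cases $\fh$ is semisimple and nonzero.
\end{lemma}

\begin{proof}
The module $\fm_\C$ is faithful and completely reducible, so $\fh$ is reductive. A central element acts on $V$ as a scalar $z$, and it annihilates $T$. In case (R) it multiplies $T$ by $-z$. In case (C) it multiplies the three components by $-z$, $-\bar z$ and $z-2\bar z$. Hence $z=0$. Finally, $\fh\neq0$ because $\dim V\ge2$.
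\end{proof}

The simply connected group $L$ with Lie algebra $\fh_\C$ acts on $\fm_\C$ and fixes $T$. In case (C), an element of $L$ that acts by scalars $(s,t)$ on $(V,\Vb)$ multiplies
\begin{equation}\label{eq:scalars}
T^{20},\quad T^{11},\quad T^{02}\qquad\text{by}\qquad s^{-1},\quad t^{-1},\quad st^{-2}.
\end{equation}

For $\fl\subset\fgl(U)$ define
\begin{align*}
\cK(\fl,U)&=\{K:\Lambda^2U\to\fl\ :\ \cyc\,K(x,y)z=0\},\\
\fl^{(1)}&=\{S:U\to\fl\ :\ S(x)y=S(y)x\}.
\end{align*}
The curvature takes values in the parallel bundle of holonomy algebras. Differentiating \eqref{eq:B1} therefore gives
\begin{equation}\label{eq:DR}
\nabla_xR\in\cK(\fh,\fm)\qquad(x\in\fm).
\end{equation}

\begin{lemma}\label{lem:split}
Suppose that $\fl$ preserves $U$ and $U'$, and let $K\in\cK(\fl,U\oplus U')$. Then $K(U,U)U'=0$. For each $y\in U'$, the map $x\mapsto K(x,y)|_U$ belongs to $(\fl|_U)^{(1)}$.
\end{lemma}

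\begin{proof}
These are the two components of $K(x,z)y+K(z,y)x+K(y,x)z=0$ for $x,z\in U$.
\end{proof}

For the rest of this section assume case (C). Let $\fa_+$ be the kernel of $\fh_\C$ on $\Vb$, and let $\fa_-=\overline{\fa_+}$ be its kernel on $V$. There is a decomposition into ideals
\[
\fh_\C=\fa_0\oplus\fa_+\oplus\fa_-,
\]
where $\fa_0$ acts faithfully on both $V$ and $\Vb$.

\begin{proposition}[The holomorphic case]\label{prop:holo}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fa_0=0$;
\item $T^{11}=T^{02}=0$;
\item $\fh$ is a complex subalgebra of $\fgl(V)$.
\end{enumerate}
When they hold, $J$ is integrable and $\nabla$ is a holomorphic connection. In particular $T$, $R$ and $\nabla R$ are complex multilinear on $(\fm,J)$.
\end{proposition}

\begin{proof}
The complex span of $\fh$ in $\fgl(V)$ has real dimension $2\dim\fa_0+2\dim\fa_+$, whereas $\dim_\R\fh=\dim\fa_0+2\dim\fa_+$. Thus (a) and (c) are equivalent.

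Assume (a). Then $V$ is a nontrivial irreducible $\fa_+$-module, and $\Vb$ is a nontrivial irreducible $\fa_-$-module. The values of $T^{02}$ are annihilated by $\fa_+$, so they vanish. For $x\in V$, the map $T^{11}(x,\cdot)$ is $\fa_-$-equivariant from $\Vb$ to a trivial module, so it vanishes too. This proves (b).

Assume (b). Then $T^{20}\ne0$, so no element of $L$ acts on $V$ as a scalar other than $1$. Hence $\fh_\C|_V$ is neither $\fsl(V)$ nor $\fsp(V)$, and its first prolongation is zero by \ref{F:prolong}. The right side of \eqref{eq:B1} vanishes when two arguments lie in $V$ and one in $\Vb$. The proof of Lemma~\ref{lem:split} therefore applies to $R$, and gives
\[
R(V,V)\Vb=0,\qquad R(V,\Vb)V=0 .
\]
Together with the conjugate identities, this says that $R$ is complex bilinear. The same holds at every point, so the Ambrose--Singer holonomy theorem gives (c).

Finally, $T^{02}=0$ gives integrability, and $T^{11}=0$ gives $\nabla^{0,1}=\bar\partial$ on $T^{1,0}M$. In a holomorphic frame the connection matrix $\omega$ thus has type $(1,0)$, and $\bar\partial\omega=R^{1,1}=0$.
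\end{proof}

\begin{proposition}\label{prop:two}
Suppose that $\fa_0\neq0$. Then either $\nabla R=0$, or $\fh$ is $\su(3)$ or $\su(2,1)$ acting on $\C^3$ and $T^{02}\ne0$.
\end{proposition}

\begin{proof}
Suppose first that $\fh_\C|_V\cong\fa_0\oplus\fa_+$ equals $\fsl(V)$ or $\fsp(V)$. This algebra is simple, so $\fa_\pm=0$, and $\Vb$ is isomorphic to $V$ or to $V^*$. A generator of the center of $L$ acts as $(\zeta,\zeta)$ or $(\zeta,\zeta^{-1})$, where $\zeta$ has order $n$ for $\fsl(V)$ and order $2$ for $\fsp(V)$. By \eqref{eq:scalars}, nonzero torsion requires $\Vb\cong V^*$, $\zeta^3=1$ and $T^{02}\neq0$. This is the second alternative.

Otherwise $\fh_\C|_V$ and $\fh_\C|_{\Vb}$ have zero first prolongation. Let $K\in\cK(\fh_\C,\fm_\C)$. Lemma~\ref{lem:split} gives
\[
K(V,\Vb)=0,\qquad K(V,V)\subset\fa_+,\qquad K(\Vb,\Vb)\subset\fa_- .
\]
If $\fa_+=0$, then $K=0$. So assume $\fa_+\ne0$, and write $V=V_+\otimes V_0$ with $V_+$ irreducible for $\fa_+$ and $V_0$ irreducible for $\fa_0$. Since $\fa_0\ne0$, the $\fa_+$-module $V$ is a sum of at least two copies of $V_+$.

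The algebra $\fa_+$ is neither $\fsl(V_+)$ nor $\fsp(V_+)$. For otherwise $L$ would contain elements acting as $(\zeta,1)$ and $(1,\zeta^{-1})$ with $\zeta\neq1$, and \eqref{eq:scalars} would give $T=0$. Hence $(\fa_+|_{V_+})^{(1)}=0$.

Apply Lemma~\ref{lem:split} to $K|_{\Lambda^2V}$, with $U$ one copy of $V_+$ and $U'$ the sum of the others. As $\fa_+$ is faithful on both, we get $K(U,U)=K(U,U')=0$. Thus $K(V,V)=0$, and likewise $K(\Vb,\Vb)=0$. So $\cK(\fh,\fm)=0$, and \eqref{eq:DR} gives $\nabla R=0$.
\end{proof}

\section{An invariant metric and parallel curvature}\label{sec:metric}

We now treat case (R) and the holomorphic case together. Put
\begin{equation}\label{eq:lV}
(\fl,V)=(\fh_\C,\fm_\C)\ \text{ in case (R)},\qquad (\fl,V)=(\fh,(\fm,J))\ \text{ in the holomorphic case}.
\end{equation}
Then $\fl\subset\fgl(V)$ is complex, semisimple and irreducible. The tensors $T$, $R$, $\nabla R$ at $p$ are complex multilinear on $V$ and satisfy \eqref{eq:B1} and \eqref{eq:B2}. Write $\cK=\cK(\fl,V)$.

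Let $R_0$ be the projection of $R$ to the invariants of $\Lambda^2V^*\otimes\fl$. The right side of \eqref{eq:B1} is invariant, so $R_0$ also satisfies \eqref{eq:B1}. Hence
\begin{equation}\label{eq:R0}
R-R_0\in\cK,\qquad \nabla R\in V^*\otimes\cK .
\end{equation}

\begin{lemma}\label{lem:metric}
The algebra $\fl$ preserves a nondegenerate symmetric bilinear form on $V$.
\end{lemma}

\begin{proof}
Suppose $R_0=0$. By \eqref{eq:B1}, $T$ is a nonzero Lie bracket on $V$, and $\fl$ acts by derivations. The radical and the derived algebra are $\fl$-submodules. Irreducibility makes $V$ perfect, hence not solvable, hence semisimple. Its Killing form is the required form.

Suppose $R_0\ne0$. Using the Killing form of $\fl$, we regard $R_0$ as a nonzero equivariant map $V\otimes\fl\to V^*$. Let $\lambda$ be the highest weight of $V$. The highest weight of $V^*$ is $\lambda^*$, where $*=-w_0$ and $w_0$ is the longest Weyl group element. Every highest weight of $V\otimes\fl$ is the sum of $\lambda$ and a weight of $\fl$. Therefore
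\[
\beta=\lambda^*-\lambda\quad\text{is a root or zero}.
\]
We have $\beta^*=-\beta$. But $*$ permutes the positive roots, so $\beta=0$ and $V\cong V^*$. Since $T$ is a nonzero equivariant map $V\otimes V\to V$, the module $V$ is orthogonal by \ref{F:orth}.
\end{proof}

\begin{proposition}\label{prop:parallel}
Unless $(\fl,V)$ is $(\so_3,\C^3)$ or $(\fg_2,\C^7)$, we have $\nabla R=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:metric}, a compact real form $\fl_u$ of $\fl$ preserves a Euclidean real form $V_u$ of $V$. Let $L_u\subset\mathrm{SO}(V_u)$ be the corresponding connected group. It acts absolutely irreducibly, and $\cK=\cK(\fl_u,V_u)\otimes\C$.

Since $L_u$ fixes $T$, it does not contain $-\Id$. If it is transitive on the unit sphere, then by \ref{F:simons} it is $\mathrm G_2$ or $\mathrm{SO}(N)$ with $N$ odd. The group $\mathrm{SO}(N)$ has a nonzero invariant cubic tensor only for $N=3$. These are the two excluded cases.

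Thus $L_u$ is not transitive, and $\cK$ is a trivial module by Simons' theorem \ref{F:simons}. By \eqref{eq:R0}, $R$ is invariant. Consider the equivariant map
\[
\delta:V^*\otimes\cK\longrightarrow\Lambda^3V^*\otimes\fl,\qquad \xi\otimes K\longmapsto\xi\wedge K .
\]
Its image is a sum of copies of $V^*$, so it contains no nonzero invariant. By \eqref{eq:B2}, $\delta(\nabla R)$ is invariant. Hence $\delta(\nabla R)=0$.

By Schur's lemma, $\ker\delta=V^*\otimes\cK'$ for a subspace $\cK'\subset\cK$. An element $K\in\cK'$ satisfies $\xi\wedge K=0$ for all $\xi$. As $\dim V\ge3$, this forces $K=0$. So $\nabla R=0$ at $p$, and $p$ was arbitrary.
\end{proof}

Propositions~\ref{prop:two} and~\ref{prop:parallel} prove the statements about $\nabla R$ in both theorems. The exceptional representations already belong to the lists. Indeed, $(\so_3,\C^3)$ is an adjoint representation, $(\fg_2,\C^7)$ comes from $\fg_2\subset\so_7$ in Table~\ref{tab:real}, and $(\fsl_3,\C^3)$ is in Table~\ref{tab:complex}.

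\section{The transvection algebra and its radical}\label{sec:radical}

In this section $\nabla R=0$. By Nomizu's construction \cite{No}, the space $\fg=\fh\oplus\fm$ is a Lie algebra with subalgebra $\fh$ and brackets
\begin{equation}\label{eq:nomizu}
[A,x]=Ax,\qquad [x,y]=-R(x,y)-T(x,y)\qquad(A\in\fh,\ x,y\in\fm).
\end{equation}
The values of $R$ span $\fh\neq0$, and $T\ne0$. Hence $\fm$ is not an ideal, and $[\fm,\fm]\not\subset\fh$.

\begin{lemma}\label{lem:ideals}
Let $\fl\subset\fs$ be complex semisimple Lie algebras, and let $\fs_i$ be the simple ideals of $\fs$. Suppose that $\fl$ acts faithfully on $\fs/\fl$ and that $\Hom_\fl(\fl,\fs/\fl)=0$. Then $\fl=\bigoplus_i(\fl\cap\fs_i)$, and $\fl\cap\fs_i\neq\fs_i$ for each $i$.
\end{lemma}

\begin{proof}
The projection $\fl\to\fs_i\subset\fs$ is $\fl$-equivariant, so its image lies in $\fl$. An ideal of $\fs$ contained in $\fl$ would act trivially on $\fs/\fl$.
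\end{proof}

\subsection{One summand}

\begin{proposition}\label{prop:one-summand}
Let $(\fl,V)$ be as in \eqref{eq:lV}. Either $\fl$ is simple and $V$ is its adjoint module, or $\fs=\fl\oplus V$, with the bracket \eqref{eq:nomizu}, is simple and $(\fs,\fl)$ is in Table~\ref{tab:real}.
\end{proposition}

\begin{proof}
If $V$ is isomorphic to a simple ideal of $\fl$, faithfulness gives the first alternative. Otherwise $V$ is the only nonzero submodule of $\fs$ that meets $\fl$ trivially. The radical of $\fs$ meets $\fl$ trivially and $V$ is not an ideal, so $\fs$ is semisimple. By Lemma~\ref{lem:ideals} it is simple. The pair is not symmetric, because $V$ is the only invariant complement and $[V,V]\not\subset\fl$. Now apply \ref{F:wolf}.
\end{proof}

In the holomorphic case this gives Theorem~\ref{thm:main}(iii). In case (R) it shows that $(\fh,\fm)$ is a real form of a representation in (iii).

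\subsection{Two summands}\label{sec:two}

It remains to treat case (C) with $\fa_0\ne0$. Put $\fl=\fh_\C$, so that
\[
\fg_\C=\fl\oplus V\oplus\Vb .
\]
Suppose that $V$ is isomorphic to a simple ideal $\fk$ of $\fl$. Then $\Vb\cong\bar\fk$, and faithfulness gives $\fl=\fk+\bar\fk$. If $\fk\neq\bar\fk$, then $\fa_0=0$. So $\fl=\fk$, and we are in case (i).

From now on neither $V$ nor $\Vb$ occurs in $\fl$. Every submodule of $\fg_\C$ that meets $\fl$ trivially then lies in $\fm_\C$. This applies to the radical $\fr$ of $\fg_\C$. Moreover $\fr\ne\fm_\C$, since $\fm$ is not an ideal.

\smallskip
\noindent\emph{Case 1: $\fr\neq0$.} The radical is a proper nonzero submodule of $V\oplus\Vb$ and is stable under conjugation. Hence $\fr\cong V\cong\Vb$. Choose a Levi factor $\fs$ containing $\fl$ (Malcev's theorem; see \cite[Lemma~B.2]{Ni}). Then $\fs/\fl\cong V$, and $\fs$ is simple by Lemma~\ref{lem:ideals}. Thus $\fr$ is an $\fs$-module whose restriction to $\fl$ is irreducible and isomorphic to $\fs/\fl$. Lemma~\ref{lem:G2} gives $(\fl,V)=(\fg_2,\C^7)$, which is case (ii).

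\smallskip
Now let $\fr=0$. By Lemma~\ref{lem:ideals}, $\fg_\C$ has at most two simple ideals. If it had two, then $\fl$ would be a sum of two ideals, one acting trivially on $V$ and the other on $\Vb$. This contradicts $\fa_0\neq0$. So $\fs=\fg_\C$ is simple. Let $B$ be its Killing form. Then $\fm_\C=\fl^\perp$, the restriction of $B$ to $\fm_\C$ is nondegenerate, and
\[
\phi(x,y,z)=B([x,y],z)
\]
is a nonzero three-form on $\fm_\C$. Three cases remain.

\smallskip
\noindent\emph{Case 2: $\Vb\cong V$.} The form $B$ makes $V$ self-dual, and $T$ gives a nonzero equivariant map $V\otimes V\to V$. So $V$ is orthogonal by \ref{F:orth}. By \ref{F:two}(a), $(\fl,V)=(\fg_2,\C^7)$. This is case (ii) again.

\smallskip
\noindent\emph{Case 3: $\Vb\cong V^*\not\cong V$.} The pair $(\fs,\fl)$ is not symmetric, so it is in Table~\ref{tab:complex} by \ref{F:wolf}. The isomorphism $\Vb\cong V^*$ means that $\fh$ preserves a pseudo-Hermitian form. This is case (iv).

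Suppose that $J$ were integrable, that is, $[V,V]\subset\fl\oplus V$. Since $V$ is not self-dual, $B(V,V)=0$. Hence $B([V,V],\fl)=B(V,[V,\fl])=0$, and $V$ is a subalgebra. As in Lemma~\ref{lem:metric}, it is abelian or semisimple, and the latter would make $V$ self-dual. So $[V,V]=[\Vb,\Vb]=0$. This gives $\phi=0$, a contradiction.

\smallskip
\noindent\emph{Case 4: $\Vb$ is isomorphic to neither $V$ nor $V^*$.} Here $B(V,\Vb)=0$, so $V$ and $\Vb$ are both orthogonal. We claim that $\fl$ is maximal in $\fs$. If not, one of $\fl\oplus V$ and $\fl\oplus\Vb$ is a subalgebra, and by conjugation both are. Invariance of $B$ then makes $[V,\Vb]$ orthogonal to $\fl$, to $V$ and to $\Vb$. So $[V,\Vb]=0$, and $V+[V,V]$ is a proper nonzero ideal of $\fs$. This contradiction proves the claim. In particular $J$ is not integrable.

Conjugation exchanges $V$ and $\Vb$. They therefore have the same dimension, and the Casimir operator of $(\fl,B|_\fl)$ has the same real eigenvalue on them. By \ref{F:two}(b), $\fl=\fk\oplus\fk$ and
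\[
\{V,\Vb\}=\{\fk\boxtimes U,\ U\boxtimes\fk\},\qquad
(\fk,U)=(\so_k,S^2_0\C^k)\ \text{ or }\ (\fsp_{2k},\Lambda^2_0\C^{2k}).
\]
A conjugation that preserves a simple ideal of $\fl$ preserves the class of its adjoint module. Since $U\not\cong\fk$, our conjugation must exchange the two ideals. Hence $\fh$ is the real algebra underlying $\fk$, and $V$ or $\Vb$ is $\fk\otimes\overline U$. This is case (v).

\smallskip
We have now proved all of Theorem~\ref{thm:main} except the existence statements.

\section{Realizing the lists}\label{sec:real}

Let $\fh\subset\fg$ be real semisimple Lie algebras, and let $\fm$ be an invariant complement on which $\fh$ acts faithfully. Let $G$ be the adjoint group of $\fg$. The connected subgroup $H$ with Lie algebra $\fh$ is closed, since it is semisimple and $G$ is linear. The canonical connection of $G/H$ is complete, and every invariant tensor is parallel. Its torsion is $-[\cdot,\cdot]_\fm$, and its holonomy algebra is the span of $[\fm,\fm]_\fh$; see \cite[Chapter~X]{KN}.

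If $\fg$ is simple, then $\fm+[\fm,\fm]$ is an ideal, so the holonomy algebra is all of $\fh$. If moreover the pair is not symmetric, then $T\neq0$. Applied to $\fg=\fs$, this realizes the entries of (iii) that come from Table~\ref{tab:real}.

\subsection{The adjoint cases}

Let $\fh$ be a real or complex simple Lie algebra. Embed it diagonally in $\fg=\fh\oplus\fh$, and put $\fm=\{(2a,a):a\in\fh\}$. With $z=[a,c]$ we have
\begin{equation}\label{eq:adj}
[(2a,a),(2c,c)]=3(2z,z)-2(z,z).
\end{equation}
So $T\ne0$ and the holonomy algebra is $\fh$. This realizes the adjoint entries of (iii) and of Theorem~\ref{thm:real}.

For (i), embed $\fh$ diagonally in the real Lie algebra $\fg=\fh\oplus\fh_\C$, and put
\[
\fm=\{(2a,\,a+\sqrt{-1}\,b):a,b\in\fh\}.
\]
Then $G/H$ is the complex adjoint group of $\fh_\C$. The two factors of $G$ act by right and left translations, which are holomorphic. The isotropy module is $\fh_\C$, and \eqref{eq:adj} applies again. For compact $\fh$ these are the manifolds of \cite[\S5.1]{Ni}.

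\subsection{The two real forms of \texorpdfstring{$\mathrm G_2$}{G2}}

Let $\mathbb O$ be the division or the split real octonion algebra, and let $\fh=\Der(\mathbb O)$. The triality group $S_3$ acts on the real algebra $\so(\mathbb O)$ with fixed algebra $\fh$. Each transposition $s_i$ fixes a subalgebra $\fq_i\cong\so_7$ of the complexification $\so_8$.

Let $\sigma_0$ be the conjugation of $\so_8$ with fixed algebra $\so(\mathbb O)$, and let $\fg$ be the fixed algebra of $\sigma=s_3\sigma_0$. Then $\fh\subset\fg$ and
\[
\sigma\fq_1=\fq_2,\qquad \fq_1\cap\fq_2=\fg_2,\qquad \fq_1+\fq_2=\so_8 ,
\]
the last because $21+21-14=28$. Hence $\fq_1$ defines an invariant integrable complex structure on $G/H$, with $V\cong\fq_1/\fg_2=\C^7$. The pair $(\so_8,\fg_2)$ is not symmetric, so both entries of (ii) occur. The compact entry is the space $\operatorname{Spin}_0(7,1)/\mathrm G_2$ of \cite[\S5.2]{Ni}.

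\subsection{The two tensor families}

Let $W$ be $\C^k$ with a nondegenerate symmetric form $\beta$, or $\C^{2k}$ with a symplectic form $\beta$. Let $\fh$ be $\so(W)$ or $\fsp(W)$, regarded as a real algebra. The real structure $u\otimes\bar w\mapsto w\otimes\bar u$ of $W\otimes\overline W$ commutes with $\fh$. On its fixed space $E$, the symmetric form $\beta\otimes\bar\beta$ is real. Thus $\fh\subset\fg=\so(E)$, and
\[
\fg_\C=(\Lambda^2W\otimes S^2\overline W)\oplus(S^2W\otimes\Lambda^2\overline W)=\fh_\C\oplus V\oplus\Vb ,
\]
with $V$ as in (v). Define $J$ to be $\sqrt{-1}$ on $V$. The pair is not symmetric, because a symmetric pair with $\fg_\C$ simple and $\fh$ semisimple has absolutely irreducible isotropy. This realizes (v).

\subsection{Real forms of the tabulated pairs}\label{sec:realforms}

Let $(\fs,\fl)$ be in one of the two tables, and put $V=\fs/\fl$ for Table~\ref{tab:real}. Let $\fh$ be a real form of $\fl$. Its conjugation is $\theta\tau$, where $\tau$ is the conjugation of a compact form and $\theta$ is the complex linear extension of a Cartan involution. The conjugate of $V$ with respect to $\fh$ is the twist of $V^*$ by $\theta$. So $\Vb\cong V^*$ if and only if $\theta$ preserves the isomorphism class of $V$.

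\begin{lemma}\label{lem:extend}
The algebra $\fh$ lies in a real form of $\fs$ if and only if $\theta$ extends to an automorphism of $\fs$. This depends only on the class of $\theta$ in $\Out(\fl)$.
\end{lemma}

\begin{proof}
Extend $\tau$ to a compact conjugation of $\fs$. If a conjugation $\sigma$ of $\fs$ extends $\theta\tau$, then $\sigma\tau$ extends $\theta$.

Conversely, let $\psi$ extend $\theta$, and put $\sigma=\psi\tau$. The automorphism $\sigma^2$ is the identity on $\fl$, so it acts on $V\subset\fl^\perp$ as a scalar $\zeta$. It preserves $B$. Hence $\zeta^2=1$ for Table~\ref{tab:real}, and it acts as $\zeta^{-1}$ on $V^*$ for Table~\ref{tab:complex}. It also preserves the nonzero three-form $B([x,y],z)$ on $\fl^\perp$, which forces $\zeta^3=1$. Thus $\sigma^6=\Id$, and $\sigma^3$ is a conjugation of $\fs$ that extends $\theta\tau$.

The last assertion holds because inner automorphisms of $\fl$ extend to $\fs$.
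\end{proof}

\emph{Case \textup{(iv)}.} In every row of Table~\ref{tab:complex} but one, the stabilizer of $V$ in $\Out(\fl)$ is trivial. For $\fsl_3\oplus\fsl_3\oplus\fsl_3\subset\fe_6$ it is the group $S_3$ permuting the ideals. These permutations extend to $\fe_6$, being induced by the symmetries of its extended Dynkin diagram. The algebras in (iv) are therefore:
\begin{itemize}
\item the real forms with $\theta$ inner, whose simple ideals are of the form $\su(r,s)$, $\fe_{6(-78)}$, $\fe_{6(-14)}$ or $\fe_{6(2)}$;
\item $\fsl(3,\C)\oplus\su(3)$ and $\fsl(3,\C)\oplus\su(2,1)$, acting on $\C^3\otimes\overline{(\C^3)^*}\otimes\C^3$.
\end{itemize}
By Lemma~\ref{lem:extend}, each lies in a real form $\fg$ of $\fs$. The conjugation of $\fg$ exchanges $V$ and $V^*$, so $\fh^\perp$ has an invariant complex structure with $(1,0)$-space $V$. This realizes (iv) and completes the proof of Theorem~\ref{thm:main}.

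\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Propositions~\ref{prop:parallel} and~\ref{prop:one-summand}, only real forms of the representations in (iii) can occur. The adjoint ones were realized above.

Let $(\fh,\fm)$ be a real form of $(\fl,V)$, with $(\fs,\fl)$ in Table~\ref{tab:real}. Then $\Vb\cong V\cong V^*$, so $\theta$ preserves the class of $V$. If $\theta$ extends to $\fs$, we obtain a real form $\fg\supset\fh$ with $\fh^\perp\cong\fm$, and $(\fh,\fm)$ occurs. We now determine when $\theta$ extends.

Let $\fs$ be classical, with natural module $W$. Since $\fs\neq\so_8$, the automorphism $\theta$ extends if and only if it carries $W|_\fl$ to $W$ or $W^*$.
\begin{itemize}
\item Let $\fs=\fsl(W)$. If $\fl$ is simple, its outer class carries $W$ to $W^*$. If $\fl=\fsl_k\oplus\fsl_l$, the condition fails exactly when $k,l\ge3$ and the involution $\theta$ is inner on one ideal and outer on the other. This is (a).
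\item Let $\fs=\fsp(W)$. The highest weight of $V$ is twice that of $W$, so $\theta$ preserves $W$.
\item Let $\fs=\so(W)$. Every automorphism of $\fl$ preserves $W$, with two exceptions. For $\so_8$ on $S^2_0\C^8$, the highest weights of $W$ and $V$ are $2\omega_1$ and $2\omega_1+\omega_2$, so $\theta$ still preserves $W$. For $\so_{16}$ on a half-spin module, $V=\Lambda^6\C^{16}$. The outer class preserves $V$ but not $W$. This is (b).
\end{itemize}
If $\fs$ is exceptional, $\Out(\fl)$ is trivial except for $\fsl_3\oplus\fg_2\subset\fe_6$ and $\fsl_3\subset\fe_7$. In these two cases the outer class extends, by \ref{F:outer}.

Finally, suppose that (a) or (b) occurred. Then $\nabla R=0$, and by Proposition~\ref{prop:one-summand} the transvection algebra would be a real form, containing $\fh$, of some $\fs$ in Table~\ref{tab:real}. For these two representations $\fl$ and $\dim V$ determine the entry of the table. So $\theta$ would extend, which we have just excluded.
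\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) If $H$ is irreducible but not absolutely irreducible, it commutes with a complex structure on $\fm$. This extends to a parallel $J$ on the universal cover. The case $n=1$ is impossible, since the proof of Lemma~\ref{lem:center} would give $\fh=0$. So Theorem~\ref{thm:main} applies. The entries (i) and (ii) are reducible over $\R$. The others are irreducible over $\R$, because they have $V\not\cong\Vb$.

In case (R) and in the entries (iii) and (v), $V$ has an invariant nondegenerate symmetric form. In (iv) it has an invariant pseudo-Hermitian form. A nonzero real or imaginary part of the former, or the real part of the latter, is an invariant symmetric form on $\fm$. It is nondegenerate by irreducibility, and we extend it by parallel transport.

(b) A pseudo-Hermitian form is preserved exactly when $\Vb\cong V^*$. This holds in (i), (ii) and (iv), and fails in (iii) and (v). The examples above carry the corresponding invariant metrics. The Chern connection of a complex manifold has $T^{11}=T^{02}=0$, which by Proposition~\ref{prop:holo} would put us in case (iii).
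\end{proof}

\begin{remark}
The conclusion $\nabla R=0$ does need exceptions. On an oriented pseudo-Riemannian or holomorphic Riemannian three-manifold, add a constant multiple of the cross product to the Levi-Civita connection. The torsion is parallel, and $\nabla R\neq0$ if the scalar curvature is not constant. The compact exceptions $\mathrm{SU}(3)$ and $\mathrm G_2$ correspond to nearly K\"ahler six-manifolds and nearly parallel $\mathrm G_2$-manifolds \cite{CS}. We do not classify the geometries in the exceptional cases.
\end{remark}

\appendix

\section{The isotropy irreducible pairs}\label{app:lists}

The tables are the complexified form of the classification of Manturov, Wolf and Kr\"amer; see \cite{Wolf}, \cite[Chapter~7]{Besse}, and \cite{CGW} for the division into real and complex type. Pairs are listed up to isomorphism, and modules up to automorphisms of $\fl$. For classical $\fs$, the entry $(\fl,W)$ means that $\fl$ is embedded through its irreducible module $W$. We omit $\fsl_2\oplus\fsp_4\subset\so_8$, which triality identifies with the symmetric pair $\so_3\oplus\so_5\subset\so_8$.

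\begin{table}[ht]
\caption{Nonsymmetric pairs with $\fs/\fl$ irreducible.}\label{tab:real}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{0.8\textwidth}@{}}
\toprule
$\fs$ & $(\fl,W)$, or $\fl$ followed by $[\dim\fs/\fl]$\\
\midrule
$\fsl(W)$ & $(\fsl_k,\Lambda^2\C^k)$, $k\ge5$;\quad $(\fsl_k,S^2\C^k)$, $k\ge3$;\quad $(\fsl_k\oplus\fsl_l,\C^k\otimes\C^l)$, $2\le k\le l$, $l\ge3$;\quad $(\so_{10},\C^{16})$;\quad $(\fe_6,\C^{27})$\\
$\fsp(W)$ & $(\fsl_2\oplus\so_k,\C^2\otimes\C^k)$, $k\ge3$;\quad $(\fsl_2,\C^4)$;\quad $(\fsp_6,\Lambda^3_0\C^6)$;\quad $(\fsl_6,\Lambda^3\C^6)$;\quad $(\so_{12},\C^{32})$;\quad $(\fe_7,\C^{56})$\\
$\so(W)$ & $(\fl,\fl)$, $\fl$ simple and not of type $A$;\quad $(\so_k,S^2_0\C^k)$, $k\ge5$;\quad $(\fsp_{2k},\Lambda^2_0\C^{2k})$, $k\ge3$;\quad $(\fsl_2\oplus\fsp_{2k},\C^2\otimes\C^{2k})$, $k\ge3$;\quad $(\fg_2,\C^7)$;\quad $(\so_9,\C^{16})$;\quad $(\ff_4,\C^{26})$;\quad $(\fsp_8,\Lambda^4_0\C^8)$;\quad $(\fsl_8,\Lambda^4\C^8)$;\quad $(\so_{16},\C^{128})$\\
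$\fg_2$ & $\fsl_2\ [11]$\\
$\ff_4$ & $\fsl_2\oplus\fg_2\ [35]$\\
$\fe_6$ & $\fg_2\ [64]$;\quad $\fsl_3\oplus\fg_2\ [56]$\\
$\fe_7$ & $\fsl_3\ [125]$;\quad $\fg_2\oplus\fsp_6\ [98]$;\quad $\fsl_2\oplus\ff_4\ [78]$\\
$\fe_8$ & $\fg_2\oplus\ff_4\ [182]$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Nonsymmetric pairs with $\fs/\fl=V\oplus V^*$, $V$ irreducible and $V\not\cong V^*$.}\label{tab:complex}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
$\fs$ & $\fl$ & $V$, or its highest weight & $n=\dim V$\\
\midrule
$\so_{k^2-1}$ & $\fsl_k$, $k\ge3$ & $2\omega_1+\omega_{k-2}$ & $(k^2-1)(k^2-4)/4$\\
$\fg_2$ & $\fsl_3$ & $\C^3$ & $3$\\
$\ff_4$ & $\fsl_3\oplus\fsl_3$ & $\C^3\otimes S^2\C^3$ & $18$\\
$\fe_6$ & $\fsl_3\oplus\fsl_3\oplus\fsl_3$ & $\C^3\otimes\C^3\otimes\C^3$ & $27$\\
$\fe_6$ & $\fsl_3$ & $4\omega_1+\omega_2$ & $35$\\
$\fe_7$ & $\fsl_3\oplus\fsl_6$ & $\C^3\otimes\Lambda^2\C^6$ & $45$\\
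$\fe_8$ & $\fsl_3\oplus\fe_6$ & $\C^3\otimes\C^{27}$ & $81$\\
$\fe_8$ & $\fsl_9$ & $\Lambda^3\C^9$ & $84$\\
\bottomrule
\end{tabular}
\end{table}

\section{The algebraic results used in the proofs}\label{app:facts}

Unless stated otherwise, algebras and modules here are complex. Every pair $\fl\subset\fs$ of semisimple algebras is the complexification of a pair of compact algebras. Classifications of compact homogeneous spaces therefore apply to such pairs, with orthogonal irreducible modules corresponding to summands of real type.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:prolong} (Cartan; Kobayashi--Nagano \cite{KNa}.) If $\fl\subset\fgl(U)$ is semisimple and irreducible and $\fl^{(1)}\neq0$, then $\fl$ is $\fsl(U)$ or $\fsp(U)$.

\item\label{F:orth} A self-dual irreducible module $V$ of a semisimple algebra is orthogonal or symplectic. If it is symplectic, a central element of the simply connected group acts as $-\Id$. So $V$ is orthogonal whenever there is a nonzero equivariant map $V\otimes V\to V$.

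\item\label{F:simons} (Simons \cite{Si}.) Let a compact connected group with Lie algebra $\fl_u$ act irreducibly and orthogonally on a Euclidean space $V_u$. If it is not transitive on the unit sphere, it fixes every element of $\cK(\fl_u,V_u)$. The transitive groups that are absolutely irreducible are $\mathrm{SO}(N)$, $\mathrm{Sp}(k)\mathrm{Sp}(1)$, $\mathrm G_2$, $\operatorname{Spin}(7)$ and $\operatorname{Spin}(9)$ \cite[Chapter~7]{Besse}.

\item\label{F:wolf} (\cite{Wolf}.) Let $\fs$ be simple, $\fl$ semisimple, and the pair not symmetric. If $\fs/\fl$ is irreducible, the pair is in Table~\ref{tab:real}. If $\fs/\fl=V\oplus V^*$ with $V$ irreducible and not self-dual, it is in Table~\ref{tab:complex}.

\item\label{F:two} Let $\fs$ be simple and $\fl$ semisimple, and let $\fs/\fl=V\oplus V'$ with both summands irreducible and orthogonal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item (Dickinson--Kerr \cite{DK}, with the corrections in \cite{He,LL}.) If $V\cong V'$, then $(\fs,\fl)=(\so_8,\fg_2)$ and $V=\C^7$.
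\item (Wang--Ziller \cite{WZ}.) Suppose that $V\not\cong V'$, that $\fl$ is maximal, and that $V$ and $V'$ have equal dimensions and equal Casimir eigenvalues. Then $(\fs,\fl)$ is
\[
(\so_{k^2},\so_k\oplus\so_k),\ k\ge3,\ k\ne4,\qquad\text{or}\qquad(\so_{4k^2},\fsp_{2k}\oplus\fsp_{2k}),\ k\ge2,
\]
with the tensor product embedding.
\end{enumerate}
In (b), the condition on the Casimir operator says that the Killing metric of the compact quotient is Einstein. These quotients are classified in \cite{WZ}, and (b) is read off from that list. Their isotropy summands are also recorded in \cite{LL}.

\item\label{F:outer} (\cite{LS,GM}.) For the pairs $\fsl_3\oplus\fg_2\subset\fe_6$ and $\fsl_3\subset\fe_7$ of Table~\ref{tab:real}, the outer automorphisms of $\fl$ extend to $\fs$. They correspond to $\fsl(3,\R)\oplus\fg_{2(2)}\subset\fe_{6(6)}$ and $\fsl(3,\R)\subset\fe_{7(7)}$.

\item\label{F:small} (Andreev--Vinberg--Elashvili \cite{AVE}.) Up to automorphisms, the nontrivial irreducible modules of a simple algebra $\fs$ that have dimension less than $\dim\fs$ and are not symplectic are among the following:
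\begin{itemize}
\item $\C^N$, $\Lambda^2\C^N$, $S^2\C^N$ for $\fsl_N$ with $N\ge3$, and $\Lambda^3\C^N$ for $N=7,8$;
\item $\C^N$ for $\so_N$, and the spin or half-spin module for $N=7,9,10,14$;
\item $\Lambda^2_0\C^N$ for $\fsp_N$ with $N\geq6$;
\item $\C^7$, $\C^{26}$, $\C^{27}$ for $\fg_2$, $\ff_4$, $\fe_6$.
\end{itemize}
\end{enumerate}

The next lemma takes the place of the integrability of $J$, which \cite[\S4.3]{Ni} uses to exclude an irreducible radical.

\begin{lemma}\label{lem:G2}
Let $\fs$ be simple and $\fl\subset\fs$ semisimple. Let $V$ be a nontrivial $\fs$-module whose restriction to $\fl$ is irreducible and isomorphic to $\fs/\fl$. Then $(\fs,\fl)=(\so_7,\fg_2)$.
\end{lemma}

\begin{proof}
The Killing form makes $V$ orthogonal for $\fl$. By Schur's lemma it is not symplectic for $\fs$. As $\dim V<\dim\fs$, it appears in \ref{F:small}. By \ref{F:wolf}, the pair $(\fs,\fl)$ is symmetric or in Table~\ref{tab:real}. We compare $\dim V$ with the codimension of $\fl$.

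Let $\fs=\fsl_N$. Then $\dim V$ is $N$ or $N(N\pm1)/2$, or it is $35$ with $N=7$, or $56$ with $N=8$. The symmetric pairs have codimension $N(N\pm1)/2-1$. The tabulated pairs have codimension greater than $N(N+1)/2$. There is none for $N=7$, and the only one for $N=8$ has codimension $45$. No values agree.

Let $\fs=\so_N$ with $N=5$ or $N\geq7$. Then $\dim V$ is $N$, or it is $8,16,16,64$ with $N=7,9,10,14$ respectively. The symmetric pairs have codimension $r(N-r)$ with $r,N-r\ne2$, which is never one of these values. The tabulated pair $\fg_2\subset\so_7$ has codimension $7$, and all the others have codimension greater than $N$. There is no other for $N=7$ and none for $N=9$. The codimension is $35$ for $N=10$, and it is $70$, $77$ or $81$ for $N=14$. Only $\fg_2\subset\so_7$ remains.

Let $\fs=\fsp_N$ with $N\ge6$. Then $V=\Lambda^2_0\C^N$, so $\dim\fl=N+1$. The only symmetric or tabulated pair with this dimension is $\fsl_2\oplus\so_4\subset\fsp_8$. But
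\[
\Lambda^2_0(\C^2\otimes\C^4)=(S^2\C^2\otimes\Lambda^2\C^4)\oplus S^2_0\C^4
\]
is reducible.

For $\fg_2$, $\ff_4$, $\fe_6$ the possible codimensions are $\{8,11\}$, $\{16,28,35\}$ and $\{26,40,42,56,64\}$. These do not contain $7$, $26$ and $27$ respectively.
\end{proof}

\end{document}
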